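\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{A cubic moment of $GL_2$ $L$-functions beyond the large-sieve barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

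\begin{document}

\begin{abstract}
Mujdei evaluated the Petrow--Young cubic moment attached to a character of conductor $q=p^a$, averaged over twists modulo $p^b$ with $b\le a/3$, with error $O(p^{-b}q^\varepsilon)$. The Lindel\"of hypothesis for the dual moment gives the same error. We prove that the dual moment cancels: for fixed $p$ and $b\ge\delta a$, with $\delta>0$ arbitrary, the error is $O(p^{-b}q^{-\eta})$ for some $\eta>0$. We also extend the formula to all $1\le b<a$ uniformly in $p$, obtain square-root cancellation for $b\ge a/2$, and show that our exponent is optimal near $b=a/2$.
\end{abstract}

\maketitle

\section{Introduction}
Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predict the main terms of moments of $L$-functions. For a small family, one often verifies the prediction by transforming the moment into a dual moment and bounding the latter with absolute values. The error term is then limited by the number of terms in the dual family.

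In this paper we go past that limit by a power, for the cubic moment of Petrow and Young with a short average over characters. The main task is to prove cancellation in a fourth moment of Dirichlet $L$-functions weighted by a character sum.

\subsection{Background}
Conrey and Iwaniec \cite{CI} bounded the cubic moment of $L(1/2,f\otimes\chi)$ for quadratic $\chi$, and Petrow \cite{Pe} identified its dual as a fourth moment of Dirichlet $L$-functions. Petrow and Young \cite{PY1,PY2} treated general $\chi$ and deduced the Weyl bound. Related exact identities are due to Frolenkov \cite{Fr}, Kwan \cite{Kw} and Ganguly--Humphries--Lin--Nunes \cite{GHLN}, among others.

The closest earlier work is that of Mujdei \cite{Mu}. For $\chi$ of conductor $q=p^a$, she averaged over the characters $\chi\phi$ with $\phi$ modulo $p^b$, where $1\le b\le a/3$. This lowers the conductor of the dual family to $p^{a-b}$, and she obtained the predicted main term with error $O(p^{-b}q^\varepsilon)$ from the large sieve. Qi \cite{Qi} had proved an archimedean counterpart. The obstacle to improving this error is analogous to the exponent $1/2$ of Hardy and Littlewood in the divisor problem for $d_4$ \cite[Chapter XII]{Ti}. J\"a\"asaari \cite{Ja} recently overcame a similar obstacle for a sum of $d_3$, by van der Corput's method. Our method is different.

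\subsection{Statement of the results}
Let $p$ be an odd prime, $q=p^a$, $1\le b<a$, and let $\chi$ be primitive modulo $q$. For $T\ge1$ put
\[
h_0(t)=e^{-(t/T)^2}\,\frac{t^2+1/4}{T^2},\qquad d\mu(t)=\frac1{4\pi}h_0(t)\,t\tanh(\pi t)\,dt .
\]
Write $\sum^K_u$ for the spectral side of the Kuznetsov formula \eqref{eq:kuz}. It runs over Maass newforms and Eisenstein series of level dividing $q$ and central character $\bar\chi^2$, with harmonic weights and test function $h_0$. The moment denoted by $\mathcal M_{nh}$ in \cite{Mu} is
\[
\mathcal M(\chi,\bal)=\sideset{}{^K}\sum_u\ \prod_{i=1}^3L(1/2+\alpha_i,u\otimes\chi).
\]
Let $Z(\bal)=\prod_{i<i'}\zeta^{(p)}(1+\alpha_i+\alpha_{i'})$, and let $\bal^{\mathcal I}$ be obtained from $\bal$ by changing the signs of the $\alpha_i$ with $i\in\mathcal I$. The predicted main term, as in \cite[Theorem 1.1]{Mu}, is
\[
\MT(\bal)=\sum_{\substack{\mathcal I\subset\{1,2,3\}\\|\mathcal I|\text{ even}}}Z(\bal^{\mathcal I})\int_\R\frac12\sum_{\kappa=0,1}\prod_{i\in\mathcal I}\bigg(q^{-2\alpha_i}\prod_\pm\frac{\Gamma_\R(\frac12+\kappa-\alpha_i\pm it)}{\Gamma_\R(\frac12+\kappa+\alpha_i\pm it)}\bigg)d\mu(t).
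\]
We study the remainder
\[
\mathcal R_b(\chi,\bal)=\frac1{\varphi(p^b)}\sum_{\phi\bmod p^b}\mathcal M(\chi\phi,\bal)-\MT(\bal).
\]
In both theorems $q$ is large, $\re\alpha_i\ll1/\log q$ and $\im\alpha_i\ll1$.

\begin{theorem}\label{thm:main}
Fix an odd prime $p$ and $\delta>0$. There is $\eta=\eta(p,\delta)>0$ such that, for every primitive $\chi$ modulo $q=p^a$ and every $b$ with $\delta a\le b<a$,
\[
\mathcal R_b(\chi,\bal)\ll_{p,\delta}T^{O(1)}\,p^{-b}q^{-\eta}.
\]
\end{theorem}

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[(i)] Uniformly in odd primes $p$ and $1\le b<a$,
\[
\mathcal R_b(\chi,\bal)\ll_\varepsilon T^{O(1)}\min\big\{p^{-b}(\log q)^4,\ q^{1/2+\varepsilon}p^{-5b/2}\big\}.
\]
\item[(ii)] Fix $p$ and $T$. There is a constant $C$ such that $\max_\chi|\mathcal R_b(\chi,\mathbf 0)|\gg q^{-3/4}$ for all $1\le b\le a/2-C$.
\end{enumerate}
\end{theorem}

\begin{remark}
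\begin{enumerate}
\item[(i)] For fixed $p$, the error in \cite{Mu} saves a power of $q$ when $b\gg a$. Theorem \ref{thm:main} improves it by a further power in all these cases. The exponent $\eta$ is very small and we do not compute it.
\item[(ii)] The family has about $qp^b$ members, so square-root cancellation means an error $(qp^b)^{-1/2+\varepsilon}$. Theorem \ref{thm:range}(i) gives this for $b\ge a/2$. By part (ii), the bound is sharp up to $q^\varepsilon$ at $b=\lfloor a/2-C\rfloor$.
\item[(iii)] The error $O(q^{-1+\varepsilon})$ is conjectured in \cite[Remark 1.2(v)]{Mu}, with a later warning that it may be too optimistic. By Theorem \ref{thm:range} it holds for $b\ge3a/5$ and fails for $b\le a/2-C$.
\item[(iv)] Since $\MT(\mathbf 0)\asymp(\log q)^3$ for fixed $T$, we have an asymptotic formula as soon as $p^b/\log q\to\infty$.
\item[(v)] One would like square-root cancellation for every $b\ge0$, and we do not prove it for $b<a/2$. Our argument also gives no power saving for $b=0$: the dual moment then contains a product of four character sums of length $\sqrt q$, which Proposition \ref{prop:quad} does not cover. For $b\le a/3$ and $p\to\infty$ we only replace $q^\varepsilon$ by $(\log q)^4$.
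\end{enumerate}
\end{remark}

\subsection{Overview of the proof}
\begin{enumerate}
\item[Sections \ref{sec:setup}--\ref{sec:recip}:] We express $\mathcal R_b$ exactly as a sum of dual moments. We use analytic continuation, as in \cite{Fr,GHLN}. The character sum computations follow \cite{CI,PY1,Hu,Mu}.
\item[Section \ref{sec:range}:] We deduce Theorem \ref{thm:range}.
\item[Section \ref{sec:orth}:] We show that two short families of $p$-adic phases span almost orthogonal spaces. We replace each interval by an average of unitary operators and take long products. This step is modelled on work with $SL_2$, see \cite{BG,Pa,BP}. Our operators instead generate an infinite-dimensional Lie algebra, so the products have many distinct Taylor expansions. A pigeonhole argument over scales, in the spirit of \cite{Ho}, turns this into cancellation.
\item[Section \ref{sec:quad}:] We bound the averages of four character sums that make up the dual moment. Sometimes only one short family is present. We then create a second one, using the $q$-analogue of van der Corput's method \cite{HB} and comparing sublattices of nearly the same shape, as in \cite{BI}.
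\item[Section \ref{sec:end}:] We complete the proof of Theorem \ref{thm:main}.
\end{enumerate}

\subsection{Notation}
We write $e_c(x)=e(x/c)$, $\zeta^{(p)}(s)=(1-p^{-s})\zeta(s)$, and $R_q(n)$ for the Ramanujan sum. A star restricts a sum to units or to primitive characters. For $\psi$ modulo $Q$ we put $\epsilon(\psi)=\tau(\psi)/\sqrt Q$ and $\psi(-1)=(-1)^{\kappa_\psi}$. We set $\alpha=\alpha_4=\alpha_1+\alpha_2+\alpha_3$. The ring $\Z_p\langle\cdot\rangle$ consists of the power series over $\Z_p$ whose coefficients tend to $0$. Congruences between power series are coefficientwise. The norm $\|\cdot\|$ of a function on a finite set is its $\ell^2$-norm.

For $\su=(u,\kappa)\in\C\times\Z/2\Z$ and $x\in\R^\times$, put $x^\su=\sgn(x)^\kappa|x|^u$. We identify $u$ with $(u,0)$, write $\mathsf 1=(1,1)$, and let $\int_{(c)}d\su$ mean $\frac12\sum_\kappa\frac1{2\pi i}\int_{(c)}du$. With $\kappa\in\{0,1\}$, define
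\[
G(\su)=i^\kappa\frac{\Gamma_\R(u+\kappa)}{\Gamma_\R(1-u+\kappa)},\qquad G^-(\su)=(-1)^\kappa G(\su)=\frac1{G(1-\su)}.
\]
These are the Mellin transforms of $e(x)$ and $e(-x)$ on $\R^\times$. They are $O((1+|u|)^{\re u-1/2})$ away from poles, and $G(\su+\mathsf 1)=-uG(\su)/2\pi i$.

The parameter $T$ enters only through Section \ref{sec:arch}, where all bounds depend on it polynomially. We suppress it from now on.

\section{Set-up}\label{sec:setup}
\subsection{Kuznetsov trace formula}
By \cite[Proposition 2.1]{PY1}, normalized as in \cite[Section 2.3]{Mu}, for positive $n_1,n_2$ prime to $p$ we have
\begin{equation}\label{eq:kuz}
\sideset{}{^K}\sum_u\lambda_u(n_1)\overline{\lambda_u(n_2)}=1_{n_1=n_2}\mu(\R)+\sum_{q\mid c}\frac1c\,\mathcal J\Big(\frac{n_1n_2}{c^2}\Big)\sums_{y\bmod c}\chi^2(y)e_c(n_1y+n_2\bar y),
\end{equation}
where $\mathcal J(Y)=\frac i2\int_\R J_{2it}(4\pi\sqrt Y)\,th_0(t)\,dt/\cosh(\pi t)$. Put
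\[
F_c(\mathbf n;\chi)=\chi(n_1)\bar\chi(n_2n_3)\sums_{y\bmod c}\chi^2(y)e_c(n_1y+n_2n_3\bar y).
\]
Suppose that all $\re\alpha_i$ are close to $0.85$. The numbers $\lambda_u(n)\chi(n)$ are real, so the Hecke relations and \eqref{eq:kuz} give
\begin{equation}\label{eq:start}
\mathcal M(\chi,\bal)=\mu(\R)Z(\bal)+\zeta^{(p)}(1+\alpha_2+\alpha_3)\sum_{q\mid c}\frac1c\sum_{\mathbf n}\frac{F_c(\mathbf n;\chi)}{\prod_in_i^{1/2+\alpha_i}}\,\mathcal J\Big(\frac{n_1n_2n_3}{c^2}\Big).
\end{equation}
This converges absolutely, by Weil's bound for the part of $c$ prime to $p$ and the estimate $\mathcal J(Y)\ll Y^{0.3}$, which follows from Section \ref{sec:arch}. The function $\mathcal M$ is entire in $\bal$, since the twisted Eisenstein series have $L$-functions $L(s\pm it,\chi)L(s\mp it,\bar\chi)$.

\subsection{Standard estimates}
For $Q\ge3$, $V\ge1$ and $1/4\le\beta\le3$ we have
\begin{equation}\label{eq:fourth}
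\sums_{\psi\bmod Q}\int_{-V}^V|L(\beta+it,\psi)|^4dt\ll(QV)^{1+\max(0,2-4\beta)}\log^4(QV).
\end{equation}
This follows from \cite[Theorem 10.1]{Mo} by convexity and the functional equation. The analogous bound holds for $\zeta$ away from its pole. We also use $p$-adic stationary phase \cite[Section 1]{DF}.

\begin{lemma}\label{lem:sp}
Let $n\ge3h+2$ and $f\in\Z_p\langle x_1,\dots,x_d\rangle$. Negative powers are allowed for variables restricted to units. Suppose that the Hessian determinant has valuation at most $h$ wherever $\nabla f\equiv0\pmod{p^{\lfloor n/2\rfloor}}$. Then
\[
\sum_{x\bmod p^n}e_{p^n}(f(x))=p^{nd/2}\sum_{\nabla f(x_*)=0}\gamma(x_*)e_{p^n}(f(x_*)).
\]
Here $\gamma(x_*)$ is the normalized Gauss sum of the quadratic part of $f$ at $x_*$. It has modulus at most $p^{h/2}$ and depends only on $n$ and on the Hessian modulo $p^{h+1}$.
\end{lemma}

\subsection{The archimedean weight}\label{sec:arch}
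Let $k_t(u)=(2\pi)^{2u}\Gamma(it-u)/\Gamma(1+it+u)$. For $-1/4<\re u<0$,
\begin{equation}\label{eq:Jt}
\widetilde{\mathcal J}(u)\coloneqq\int_0^\infty\mathcal J(Y)Y^{-u}\frac{dY}Y=\frac i2\int_\R k_t(u)\frac{th_0(t)}{\cosh\pi t}dt=\int_\R\frac12\sum_\kappa\prod_\pm G(-u\pm it,\kappa)\,d\mu(t).
\end{equation}
Indeed, by the reflection formula the last two expressions both equal
\[
2(2\pi)^{2u}\cos(\pi u)\int_\R\Gamma(-u+it)\Gamma(-u-it)\,d\mu(t).
\]
In particular $\widetilde{\mathcal J}\not\equiv0$. Move the contour in the third expression of \eqref{eq:Jt} to $\im t=-10$. Since $h_0(-i/2)=0$, we get $\widetilde{\mathcal J}(u)=\int k_t(u)\,d\nu(t)$, with $\nu$ supported on that line and the points $-3i/2,\dots,-19i/2$. So $\widetilde{\mathcal J}$ continues to $-1<\re u<9$ with at most simple poles at $3/2,5/2,\dots$. Away from them it is $O((1+|u|)^{-1-2\re u})$.

Let $\bal$ be bounded with $-1/100\le\re\alpha_i\le1$, and put $\alpha_*=\max_{i\le3}\re\alpha_i-1/2$. Define
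\[
B(\su)=\widetilde{\mathcal J}(u)\prod_{i=1}^3G(\tfrac12-\alpha_i+\su),\qquad\Psi(z)=e(-z)\int_{(c)}B(\su)z^{-\su}d\su,
\]
where $\alpha_*<c<\min(\re\alpha,3/2)$. Away from poles $B(\su)\ll(1+|u|)^{\re(u-\alpha)-1}$, so $\Psi(z)\ll|z|^{-c}$ for all such $c$. Inserting a factor $e^{-\varepsilon|z|}$ and letting $\varepsilon\to0$, we find for $\re v$ in the same interval that
\begin{equation}\label{eq:Psi}
\widetilde\Psi(\sv)\coloneqq\int_{\R^\times}\Psi(z)z^\sv\frac{dz}{|z|}=\int_{(c)}B(\su)G^-(\sv-\su)\,d\su,\qquad\alpha_*<c<\re v.
\end{equation}
The last integral is holomorphic in $(v,\bal)$ in the larger region
\begin{equation}\label{eq:strip}
\alpha_*<\re v<\min(\re\alpha+1/2,\,3/2).
\end{equation}

\begin{lemma}\label{lem:decay}
In the region \eqref{eq:strip} we have $\widetilde\Psi(\sv)\ll(1+|v|)^{\re v-2+\varepsilon}$, locally uniformly in $\re v$ and $\bal$.
\end{lemma}

\begin{proof}
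We may assume $|\im v|\ge1$. Write $\mathcal T[B]$ for the last integral in \eqref{eq:Psi}. Let $\omega(u)$ be $e^{u^2}$ times a polynomial, chosen to equal $1$ at $u=3/2,\dots,17/2$. In $\mathcal T[\omega B]$, move the contour to $\re u=3/2-\varepsilon$. The residues decay rapidly in $v$, and the new integral satisfies the stated bound.

The function $B_1=(1-\omega)B$ is holomorphic for $\alpha_*<\re u<9$. Put $\mathcal DB(\su)=uB(\su)+2\pi iB(\su+\mathsf 1)$. The recurrences for $k_t$ and $G$ show that $\mathcal D^mB$ is obtained from $B$ by inserting a factor $r_m(u)$ into the $\nu$-integral, where $r_0=1$ and
\[
r_{m+1}(u)=u\,r_m(u)-\frac{\prod_{i\le3}(u+1/2-\alpha_i)}{(u+1)^2+t^2}\,r_m(u+1).
\]
The leading terms cancel. Hence $r_m(u)\prod_{l=1}^m((u+l)^2+t^2)$ is a polynomial in $u,t$ of degree at most $2m$ in $u$. It follows that $\mathcal D^mB_1(\su)\ll(1+|u|)^{\re(u-\alpha)-1}$ for $m\le4$ and $\re u\le3$. Now
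\[
vG^-(\sv-\su)=uG^-(\sv-\su)+2\pi i\,G^-(\sv-\su+\mathsf 1).
\]
Truncate the integral at a large height and shift the second term by $\mathsf 1$. The horizontal segments tend to zero by \eqref{eq:strip}, so $v\mathcal T[B_1]=\mathcal T[\mathcal DB_1]$. Repeating this, $v^4\mathcal T[B_1]=\mathcal T[\mathcal D^4B_1]$. With $c$ close to $\re v$, the last integral is $O(1)$ by H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:barnes}
If all $\re\alpha_i$ are close to $0.45$, then
\[
G(1-\alpha_2-\alpha_3)\widetilde\Psi(\tfrac12+\alpha_1)=\int_\R\frac12\sum_\kappa\prod_{i=2,3}\prod_\pm G(\tfrac12-\alpha_i\pm it,\kappa)\,d\mu(t).
\]
\end{lemma}

\begin{proof}
This is a form of Barnes' first lemma. Put $b_i=1/2-\alpha_i$, and take $c$ slightly negative in \eqref{eq:Psi}. The factor $G^-$ cancels $G(b_1+\su)$. Insert \eqref{eq:Jt}, shifting $\kappa$ by the parity of $\su$. With $\mathsf t=(it,\kappa)$, we must evaluate
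\[
\int_{(c)}G(b_2+\su)G(\mathsf t-\su)\cdot G(b_3+\su)G(-\mathsf t-\su)\,d\su .
\]
Euler's beta integral gives $G(\mathsf r)G(\mathsf s)=G(\mathsf r+\mathsf s)\int_{\R}x^{\mathsf r}(1+x)^{-\mathsf r-\mathsf s}dx/|x|$ when $\re r,\re s>0$ and $\re(r+s)<1$. Apply this to each pair and use Parseval's formula. We obtain
\[
G(b_2+\mathsf t)G(b_3-\mathsf t)\int_\R x^{b_2-\mathsf t}|1+x|^{-b_2-b_3}\frac{dx}{|x|}=\frac{\prod_\pm G(b_2\pm\mathsf t)G(b_3\pm\mathsf t)}{G(b_2+b_3)}.\qedhere
\]
\end{proof}

\section{Exponential sums averaged over a family}\label{sec:sums}
Write $c=p^{a+j}c'$ with $p\nmid c'$. The first lemma is contained in \cite[Section 4]{Mu}, which builds on \cite{Hu}.

\begin{lemma}\label{lem:avg}
The mean of $F_c(\mathbf n;\chi\phi)$ over $\phi$ modulo $p^b$ is $F_c(\mathbf n;\chi)$ if $j\ge b$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Averaging imposes the condition $n_1y^2\equiv n_2n_3\pmod{p^b}$. We substitute in the $p$-component of $y$. If $j<b$, replace $y$ by $y(1+p^{a-1}z)$. Under the condition this changes only $\chi^2(y)$, and the sum over $z$ vanishes. If $j\ge b$, replace $y$ by $y(1+p^{a+j-b}z)$ in $F_c(\mathbf n;\chi)$. The sum over $z$ shows that only those $y$ satisfying the condition contribute.
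\end{proof}

By Postnikov's formula \cite[Lemma 2.1]{PY2}, there is a unit $\ell$ such that $\chi(x)=e_q(\ell\log_px)$ for $x\equiv1\pmod p$. For $1\le j<a$ put $Q=p^{a-j}$ and
\[
f_j(X,Y)=\frac\ell{p^j}\log_p\frac{(1+p^jX)(1+p^jY)}{1-p^{2j}XY},\qquad g_j(\psi)=\frac1Q\sums_{X,Y\bmod Q}\psi(XY)e_Q(f_j(X,Y)).
\]
Note that $f_j\equiv\ell(X+Y)\pmod{p^j}$.

\begin{lemma}\label{lem:ft}
Let $j\ge1$, $M=m_1m_2m_3$ and $\widehat F_c(\mathbf m)=c^{-3}\sum_{\mathbf x\bmod c}F_c(\mathbf x;\chi)e_c(-\mathbf m\cdot\mathbf x)$. Then $\widehat F_c(\mathbf m)$ vanishes unless $p\nmid M$ and $(m_1,c')=1$. In that case it equals $e_c(-M)W_j(M\overline{c'})/c'$, where
\[
W_j(w)=\frac1{q\varphi(q)}\bigg(1_{j<a}\sums_{\psi\bmod Q}\tau(\bar\psi)g_j(\psi)\psi(w)+\frac{R_q(p^j)}{p^j}\bigg).
\]
\end{lemma}

\begin{proof}
Modulo $c'$, the sums over $x_1,x_2$ force $y\equiv m_1$ and $x_3\equiv m_1m_2$. Modulo $p^{a+j}$ they are Gauss sums. These force $y=m_1(1+p^jX)$ and $x_3=m_2y(1+p^jY)$, with $X,Y$ units modulo $q$. Thus $p\nmid m_1m_2$, and $p\nmid m_3$ by symmetry. We obtain the stated shape with
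\[
W_j(w)=\frac1{q^2p^j}\sums_{X,Y\bmod q}\chi\Big(-\frac{Y(1+p^jX)}{X(1+p^jY)}\Big)e_q\big(-w(X+Y+p^jXY)\big).
\]
Replace $Y$ by $N=X+Y+p^jXY$. The double sum becomes
\[
\sum_{N\bmod q}\bar\chi(1+p^jN)e_q(-wN)\sums_{X\bmod q}\chi\big((1+p^jX)(1-N\bar X)\big).
\]
Let $(N,q)=p^i$. If $i\ne j$ and $\min(i,j)\le a-2$, the substitution $X\mapsto X(1+p^{a-1-\min(i,j)}z)$ shows that the inner sum vanishes.

For $i=j<a$, write $N=-p^jXY$ and expand $e_Q(wXY)$ in characters. This gives the sum over $\psi$ in the lemma, and in addition $-q^{-2}/(p-1)$ from the principal character when $Q=p$. If $j=a-1$, the term $N=0$ adds $-q^{-2}$. If $j\ge a$, the terms with $i\ge a-1$ give $q^{-1}p^{-j}$. These constants agree with the term containing $R_q(p^j)$.
\end{proof}

\begin{lemma}\label{lem:g}
Uniformly in $p$, we have $g_j(\psi)\ll1$ for primitive $\psi$ modulo $Q$. For all $w$,
\[
\sums_{\psi\bmod Q}\epsilon(\psi)^2g_j(\psi)\bar\psi(w)\ll Q^{1/2}.
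\]
\end{lemma}

\begin{proof}
If $Q=p$, then $g_j(\psi)=\epsilon(\psi)^2\bar\psi(\ell)^2$, and the second claim follows from Deligne's bound for hyper-Kloosterman sums. Let $Q\ge p^2$. Modulo $p$, the stationary equations for $g_j(\psi)$ are those of a product of two Gauss sums. They have one solution, which is nondegenerate, so $g_j(\psi)\ll1$ by \cite[Lemmas 12.2 and 12.3]{IK}. For $p\nmid w$, the second sum equals
\[
\frac{\varphi(Q)}{Q^2}\sums_{X,Y,Z\bmod Q}e_Q\Big(f_j(X,Y)+Z+\frac w{XYZ}\Big).
\]
Modulo $p$, the critical points satisfy $\ell X\equiv\ell Y\equiv Z$ and $Z^4\equiv\ell^2w$. They are nondegenerate since $p$ is odd, so Lemma \ref{lem:sp} applies with $h=0$.
\end{proof}

\section{Poisson summation and the dual moment}\label{sec:recip}
Put $H(\sv)=\widetilde\Psi(\sv)\prod_{i\le3}G(\frac12+\alpha_i-\sv)$. For shifts as in our theorems, Lemma \ref{lem:decay} shows that $H$ is holomorphic in $|\re v|\le1/2-\varepsilon$, and that for every fixed $\varepsilon'>0$,
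\begin{equation}\label{eq:H}
H(\sv)\ll(1+|v|)^{-2-2\re v+\varepsilon'}.
\end{equation}

\begin{prop}\label{prop:recip}
We have $\mathcal R_b=\sum_{b\le j<a}\mathcal E_j+\mathcal E_\infty$. Here $\mathcal E_\infty\ll q^{-2+\varepsilon}$ is independent of $b$ and $\chi$, and with $Q=p^{a-j}$,
\begin{align*}
\mathcal E_j&=\frac{p^{-2j\alpha}}{\varphi(q)}\sums_{\psi\bmod Q}\epsilon(\psi)^2g_j(\psi)A_j(\psi),\\
A_j(\psi)&=\frac1{2\pi i}\int_{(0)}H(v,\kappa_\psi)\Big(\frac{p^j}Q\Big)^{2v}\prod_{i=1}^4L(\tfrac12+\alpha_i-v,\bar\psi)\,dv .
\end{align*}
\end{prop}

\begin{proof}
Take $\bal$ generic with all $\re\alpha_i$ close to $0.85$, and average \eqref{eq:start} using Lemma \ref{lem:avg}. Insert the Mellin integral for $\mathcal J$ on $\re u=0.3$. By Lemma \ref{lem:ft}, $F_c$ has mean zero in each variable, so the series over $\mathbf n$ is entire in $u$. For each $c$, move the contour to $\re u=1.4$, as the convexity bound permits. Then apply the functional equation of the Hurwitz zeta function to each $n_i$.

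The signs of the dual variables enter $\widehat F_c$ only through their product. Summing over them therefore gives the three gamma factors a common parity. The off-diagonal term becomes the absolutely convergent sum
\[
\zeta^{(p)}(1+\alpha_2+\alpha_3)\sum_{\substack{j\ge b\\p\nmid c'}}\frac{c^{1/2-\alpha}}{c'}\sum_{\substack{m_1,m_2,m_3\ge1\\p\nmid M,\ (m_1,c')=1}}\ \prod_{i=1}^3m_i^{\alpha_i-1/2}\sum_\pm W_j(\pm M\overline{c'})\Psi\Big(\frac{\pm M}c\Big).
\]
Apply Mellin inversion to $\Psi$ on $\re v=1.4$, with a temporary factor $e^{\varepsilon v^2}$. This replaces $\Psi$ by a multiplicative smoothing, which is uniformly $O(|z|^{-1.4})$ and tends to $\Psi$ as $\varepsilon\to0$. The sums over $m_i$ and $c'$ produce four $L$-functions, and the condition $(m_1,c')=1$ cancels the zeta factor in front. A primitive $\psi$ modulo $Q$ contributes the integrand
\begin{equation}\label{eq:prim}
\frac{\epsilon(\bar\psi)g_j(\psi)}{\varphi(q)}\,\widetilde\Psi(v,\kappa_\psi)(qp^j)^{v-\alpha}L(\tfrac12+\alpha-v,\bar\psi)\prod_{i=1}^3L(\tfrac12-\alpha_i+v,\psi).
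\end{equation}
The Ramanujan sums vanish for $j<a-1$, and $\sum_nR_q(n)n^{-w}=q^{1-w}(1-p^{w-1})\zeta(w)$. With $w=1/2+\alpha-v$, they contribute
\begin{equation}\label{eq:triv}
\frac{q^{-2w}}{1-p^{-1}}\,\widetilde\Psi(v)(1-p^{w-1})\zeta(w)\prod_{i=1}^3\zeta^{(p)}(\tfrac12-\alpha_i+v).
\end{equation}

Move the contour to $\re v=0.85$. We cross only the poles of \eqref{eq:triv} at $v=1/2+\alpha_i$, $i\le3$. The integrals now converge absolutely by Lemma \ref{lem:decay} and \eqref{eq:fourth}, so we let $\varepsilon\to0$. For the same reason we may continue analytically, keeping $\re v$ and the three $\re\alpha_i$ close to a common value that decreases from $0.85$ to $0$.

Since $(1-p^{w-1})\zeta(w)=G(1-w)\zeta^{(p)}(1-w)$, the residue at $v=1/2+\alpha_1$ is
\[
q^{-2\alpha_2-2\alpha_3}Z(\alpha_1,-\alpha_2,-\alpha_3)\,G(1-\alpha_2-\alpha_3)\widetilde\Psi(\tfrac12+\alpha_1).
\]
When the common value reaches $0.45$, Lemma \ref{lem:barnes} identifies this with the term $\mathcal I=\{2,3\}$ of $\MT$. The other two residues are symmetric, and $\mu(\R)Z(\bal)$ is the term $\mathcal I=\emptyset$.

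In \eqref{eq:prim}, use $L(s,\psi)=\tau(\psi)Q^{-s}G^-(1-s,\kappa_\psi)L(1-s,\bar\psi)$ three times to obtain $\mathcal E_j$. The integral of \eqref{eq:triv} is $\mathcal E_\infty$. Moving it to $\re v=-1/2+\varepsilon$ gives the stated bound, by the functional equation, Lemma \ref{lem:decay} and the fourth moment of $\zeta$. Nongeneric $\bal$ follow by continuity.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}
\subsection{Upper bounds}
By \eqref{eq:fourth}, \eqref{eq:H} and Lemma \ref{lem:g}, we have $\mathcal E_j\ll p^{-j}(\log q)^4$.

Next consider the entire function $\sum_\psi^*\epsilon(\psi)^2g_j(\psi)\prod_iL(\frac12+\alpha_i-v,\bar\psi)$, with $\psi$ of a fixed parity. On $\re v=-1/2-\varepsilon'$ it is $O(Q^{1/2})$ by Lemma \ref{lem:g}. On $\re v=0$ it is $O(Q^2(1+|v|)^{3/4})$, by the bound $L(\frac12+it,\psi)\ll(Q(1+|t|))^{1/6+\varepsilon}$ of \cite[Theorem 1.1]{PY2}. By the Phragm\'en--Lindel\"of principle, on $\re v=-1/2+\varepsilon$ it is
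\[
\ll Q^{1/2+O(\varepsilon)}(1+|v|)^{3\varepsilon/2+O(\varepsilon')}.
\]
For $\varepsilon'$ much smaller than $\varepsilon$, \eqref{eq:H} allows us to move the contour to this line. Hence
\begin{equation}\label{eq:large}
\mathcal E_j\ll q^{-1+\varepsilon}Q^{3/2}p^{-j}=q^{1/2+\varepsilon}p^{-5j/2}.
\end{equation}
Summing over $j\ge b$ proves (i).

\subsection{Lower bound}
Let $\bal=\mathbf 0$. The function $W(x)=\int_{(-1/4)}H(\sv)x^\sv d\sv$ is continuous on $\R^\times$, and is not identically zero because $\Psi$ is not. Let $\rho$ be the quadratic character modulo $p$. For each parity of $a$, fix a large integer $\nu\equiv a\pmod2$ and an integer $m$ with $\rho(m)=1$ and $W(mp^{-2\nu})\ne0$. Put $j=(a-\nu)/2$ and $Q=p^{a-j}=p^n$.

Modulo $Q$ we have $f_j\equiv\ell(X+Y)-\ell p^j(X-Y)^2/2$. In $g_j(\psi)$, substitute $(Xy,Y\bar y)$ for $(X,Y)$ and sum over $y\equiv1\pmod{p^{\lceil n/2\rceil}}$. With or without the quadratic term, only $X\equiv Y\pmod{p^{\lfloor n/2\rfloor}}$ contributes, and there this term vanishes. So $g_j(\psi)=\epsilon(\psi)^2\bar\psi(\ell)^2$. Also $\epsilon(\psi\rho)=\pm\epsilon(\psi)$, because only one class modulo $p$ contributes to the Gauss sum. As $\chi$ varies, $\ell$ is equidistributed among the units modulo $Q$. Therefore
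\begin{equation}\label{eq:var}
\max_\chi|\mathcal E_j|^2\ge\frac1{2\varphi(q)^2}\sums_\psi|A_j(\psi)+A_j(\psi\rho)|^2\gg\frac Q{q^2}\,\big|\E_\psi\,\psi(m)A_j(\psi)\big|^2,
\end{equation}
where $\E_\psi$ is the mean over primitive characters.

Over the primitive $\psi$ of either parity, the mean of $\psi(|m|)L(s,\bar\psi)^4-d_4(|m|)|m|^{-s}$ is $O(Q^{-1+\varepsilon})$ on $\re s=2$. It is $O(Q^\varepsilon|s|^2)$ on $\re s=1/2$, by \eqref{eq:fourth} and subharmonicity. Hence it is $O(Q^{-1/7}|s|^2)$ on $\re s=3/4$. Move the contour in $A_j$ to $\re v=-1/4$. Use this estimate for $|v|\le Q^{1/30}$, and \eqref{eq:fourth} for larger $v$. We get
\[
\E_\psi\,\psi(m)A_j(\psi)=d_4(|m|)|m|^{-1/2}W(mp^{-2\nu})+o(1).
\]
So \eqref{eq:var} gives $\max_\chi|\mathcal E_j|\gg q^{-3/4}$. Finally $\mathcal E_j=\mathcal R_j-\mathcal R_{j+1}$, and for $b\le j$ both terms are averages of values of $\mathcal R_b$. This proves (ii).\qed

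\section{Almost orthogonality of two families of phases}\label{sec:orth}
From now on $p$ and $0<\delta\le1/2$ are fixed, constants may depend on them, and all moduli are large. Consider a function on a product of residue classes modulo $p^C$, where $C=O(1)$. We call it \emph{regular} if it lies in $p^{-C}\Z_p\langle\cdot\rangle$ after each class is identified affinely with $\Z_p$. We write $O_{\rm reg}(p^k)$ for $p^k$ times a regular function.

\begin{prop}\label{prop:orth}
Let $(\mathcal H_1,\mathcal H_2)$ be one of the pairs $(\xi,x^2\xi^3)$, $(\xi,x^4\xi^3)$, $(\xi^3,x^6\xi^3)$. There is $\eta>0$ with the following property.

Let $P=p^n$, and let $\mathcal X\subset\Z_p$ and $\mathcal N_1,\mathcal N_2\subset\Z_p^\times$ be classes modulo $p^C$. For $l=1,2$, let $S_l$ be regular on $\mathcal X\times\mathcal N_l$ and satisfy
\begin{equation}\label{eq:HJ}
m=\lambda_l\,\mathcal H_l\big(A_0+Ax,\ \partial_xS_l(x,m)\big)+O_{\rm reg}(p^{\lfloor\delta n\rfloor}),
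\end{equation}
where $\lambda_l\in\Z_p^\times$, $A_0,A\in\Z_p$ and $A_0+A\mathcal X\subset\Z_p^\times$. For coefficients with $\sum_m|c_l(m)|^2\le1$, define on $\mathcal X$ modulo $P$
\[
f_l(x)=P^{-1/2}\sum_{m\in\mathcal N_l\cap\Z,\ |m|\le P^{1-\delta}}c_l(m)e_P(S_l(x,m)).
\]
Then $\|f_l\|\ll1$. If moreover $|A|_p\ge P^{-\eta}$, then $\langle f_1,f_2\rangle\ll P^{-\eta}$.
\end{prop}

We need three lemmas. Put $D=p^{\lfloor\delta n/2\rfloor}$, so that $D^2\mid P$.

\subsection{A group of unitary operators}
Let $\mathcal A=p\Z_p\langle x,\xi\rangle$. For $\sigma\in\mathcal A$, define an operator on $\ell^2(\Z/P\Z)$ by
\[
\Op(\sigma):\ e_P(x\xi)\longmapsto e_P(x\xi+\sigma(x,\xi))\qquad(\xi\bmod P).
\]
For a function $\mathfrak b$ on $(\Z/D\Z)^2$, define $\Op(\sigma;\mathfrak b)$ by inserting the factor $\mathfrak b(x,\xi)$ on the right. For $z=(x,\xi)$, put $z^-=(x+\partial_\xi\sigma,\xi)$ and $z^+=(x,\xi+\partial_x\sigma)$. The maps $z\mapsto z^\pm$ are analytic isometries of $\Z_p^2$, and $\Phi_\sigma:z^-\mapsto z^+$ has Jacobian $1$. For $z$ modulo $D$, let $E_z$ be the projection onto functions with support in $x+D\Z$ and frequencies in $\xi+D\Z$. These projections are mutually orthogonal and sum to the identity.

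\begin{lemma}\label{lem:op}
The operators $\Op(\sigma)$ are unitary. Their products and inverses have the same form, and the maps $\Phi_\sigma$ are composed and inverted accordingly. Moreover
\[
\Op(\sigma)E_z=E_{\Phi_\sigma(z)}\Op(\sigma),\qquad\|\Op(\sigma;\mathfrak b)f\|^2=\sum_{z\bmod D}|\mathfrak b(z)|^2\|E_{z^-}f\|^2.
\]
\end{lemma}

\begin{proof}
The phases for $\xi$ and $\xi'$ differ by $\xi-\xi'$ times an isometric function of $x$. This gives unitarity. The product $\Op(\sigma)\Op(\sigma')$ sends $e_P(x\xi)$ to
\[
P^{-1}\sum_{y,\zeta\bmod P}e_P\big(x\zeta+\sigma(x,\zeta)-y\zeta+y\xi+\sigma'(y,\xi)\big).
\]
The unique critical point is given by $y=x+\partial_\zeta\sigma$ and $\zeta=\xi+\partial_y\sigma'$. The Hessian modulo $p$ is that of $-y\zeta$, so Lemma \ref{lem:sp} applies with $\gamma=1$. The critical value is $x\xi+\sigma''$ with $\sigma''\in\mathcal A$, and differentiating it gives $\Phi_{\sigma''}=\Phi_\sigma\Phi_{\sigma'}$. The adjoint is treated in the same way, with the phase $x\zeta-y\zeta-\sigma(y,\zeta)+y\xi$.

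Finally, restrict the kernel $e_P(x\xi+\sigma)$ to a class $z$ modulo $D$. Shifting $x$ by $P/D$ multiplies it by $e_D(\xi+\partial_x\sigma)$, and shifting $\xi$ by $P/D$ multiplies it by $e_D(x+\partial_\xi\sigma)$. So this part of the kernel gives the operator $E_{z^+}\Op(\sigma)E_{z^-}$. Both formulas follow.
\end{proof}

\subsection{Cancellation from non-concentration}
We say that $\sigma$ and $\sigma'$ \emph{agree to order $r$ at $z$} if $D$ divides all Taylor coefficients of $\sigma-\sigma'$ at $z$ of degrees $1,\dots,r$.

\begin{lemma}\label{lem:stop}
There is $C_0=C_0(\delta)$ such that for all fixed $r\ge1$ and $c>0$, the following holds with some $c'>0$. Let $\sigma\in\mathcal A$ be random with finitely many values, and let $z\in\Z_p^2$ be uniform and independent of $\sigma$. Suppose that, outside a set of $(\sigma,z)$ of probability $O(P^{-c})$, an independent copy $\sigma'$ agrees with $\sigma$ to order $r$ at $z$ with probability at most $P^{-C_0}$. Then there are functions $\mathfrak b_\sigma$ modulo $D$, with $|\mathfrak b_\sigma|\le1$, such that
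\[
\E_\sigma\Op(\sigma)=\E_\sigma\Op(\sigma;\mathfrak b_\sigma),\qquad\E_{\sigma,z}|\mathfrak b_\sigma(z)|\ll P^{-c'}.
\]
\end{lemma}

\begin{proof}
For $f\in\mathcal A$, let $v_\lambda(f)$ be the least valuation of a nonconstant coefficient of $f(z+p^\lambda w)$ as a series in $w$. It depends on $z$ only modulo $p^\lambda$. For $0<\lambda'\le\lambda$,
\begin{equation}\label{eq:v}
v_{\lambda'}(f)\ge(\lambda'/\lambda)v_\lambda(f),\qquad v_\lambda(f)\ge v_{\lambda'}(f)+\lambda-\lambda'.
\end{equation}
Put $\lambda_0=g=\lfloor\delta n/6\rfloor$ and $\lambda_{i+1}=\lceil(1-g/n)\lambda_i\rceil$. Let $I\ge1$ be least with $\lambda_I\le n/4r$. Then $I\ll_r1$ and $\lambda_I\gg_rn$.

At level $i$, call $\sigma$ and $\sigma'$ \emph{coarsely} equivalent if $v_{\lambda_i}(\sigma-\sigma')\ge n-2g$, and \emph{finely} equivalent if $v_{\lambda_i}(\sigma-\sigma')\ge n-g$. Both are equivalence relations, and depend only on the box $z+p^{\lambda_i}\Z_p^2$. They have the following properties.
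\begin{enumerate}
\item[(a)] Fine equivalence at level $i$ implies coarse equivalence at level $i+1$, by \eqref{eq:v}.
\item[(b)] Coarse equivalence at level $I$ implies agreement to order $r$, since the relevant coefficients have valuation at least $n-2g-n/4\ge\delta n/2$.
\item[(c)] For a coarsely equivalent pair, $e_P(\sigma-\sigma')$ is periodic modulo $D$ on the box. This follows from \eqref{eq:v}, since $p^{3g}\mid D$.
\item[(d)] If such a pair is not finely equivalent, then $e_P(\sigma-\sigma')$ has mean $O(P^{-c_1})$ on the box, where $c_1=c_1(r,\delta)>0$.
\end{enumerate}
For (d), the phase on the box is a polynomial of degree at most $n/\lambda_I\ll1$ modulo $1$. Its nonconstant coefficients have least common denominator $p^k>p^g$. Such a complete exponential sum saves a fixed power of $p^k$, by Hua's bound in several variables \cite[Chapter 2]{ACK}.

Call $\sigma$ \emph{light} at level $i<I$ if the probability of its fine class is less than $P^{-1/I}$ times that of its coarse class. Suppose that $\sigma$ is never light and that $(\sigma,z)$ is not exceptional. By (a) and (b), its coarse class at level $0$ has probability at most $P^{1-C_0}$. There are at most $P^{(n/g+1)^2}$ such classes. If $C_0(\delta)$ is large, the pairs $(\sigma,z)$ that are never light therefore have probability $O(P^{-1}+P^{-c})$.

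For each $z$ we now partition the values of $\sigma$ into cells. Those that are never light form singletons. Assign every other $\sigma$ to the largest level $i$ at which it is light. Whether this level is $i$ depends only on $z$ modulo $p^{\lambda_i}$. The elements assigned to level $i$ within one coarse class $\mathcal C$ form a cell $\mathcal C'$. Let $\mathfrak b_\sigma(z)$ be the conditional mean of $e_P(\sigma'(z)-\sigma(z))$ over $\sigma'$ in the cell of $\sigma$. The partition depends only on $z$ modulo $p^g$, so $\mathfrak b_\sigma$ is periodic modulo $D$ by (c). The first assertion holds cell by cell.

Fix a box of level $i$ and one of its cells $\mathcal C'\subset\mathcal C$. Open the square below, using lightness for the finely equivalent pairs and (d) for the others:
\[
\E_{z\in\text{box}}\Big|\sum_{\sigma\in\mathcal C'}\mathbb P(\sigma)e_P(\sigma(z))\Big|^2\ll(P^{-1/I}+P^{-c_1})\,\mathbb P(\mathcal C)^2.
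\]
Take square roots, sum over $\mathcal C$, average over the boxes and sum over $i$. This proves the second assertion.
\end{proof}

\subsection{Products of Hamiltonian flows}
For $\mathcal H\in\Z_p\langle x,\xi\rangle$, let $\mathcal V=\partial_\xi\mathcal H\,\partial_x-\partial_x\mathcal H\,\partial_\xi$. The flow of $\mathcal H$ at time $ps$ is given by the series $\sum_i(ps\mathcal V)^i/i!$. Its coordinates lie in $\Z_p\langle x,\xi,s\rangle$, and congruent Hamiltonians have congruent flows. Write $\Theta^l_s$ for the flow of $\mathcal H_l$ at time $ps$, and put
\[
\Theta_{\mathbf s}=\Theta^1_{s_1}\Theta^2_{s_2}\cdots\Theta^1_{s_{2k-1}}\Theta^2_{s_{2k}}.
\]
Let $\mathfrak j(z,\mathbf s)$ be the vector of Taylor coefficients of $\Theta_{\mathbf s}$ at $z$ of degree less than $r$.

\begin{lemma}\label{lem:rank}
For every $N$ there are $k$, $r$ and $c>0$, independent of $P$, with the following property. There is a set of \emph{bad} pairs $(z,\mathbf s)\in\Z_p^{2+2k}$ of measure $O(P^{-c})$ such that, for each $z$ and each ball $\mathcal B$ of radius $D^{-3/4}$,
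\[
\operatorname{meas}\{\mathbf s:\ (z,\mathbf s)\text{ is not bad},\ \mathfrak j(z,\mathbf s)\in\mathcal B\}\ll D^{-N/2}.
\]
\end{lemma}

\begin{proof}
The Poisson bracket of $x^{i_1}\xi^{i_2}$ and $x^{i_3}\xi^{i_4}$ is $\pm(i_2i_3-i_1i_4)x^{i_1+i_3-1}\xi^{i_2+i_4-1}$. Bracketing $\mathcal H_2$ repeatedly with $\mathcal H_1$ gives a nonzero multiple of $x\xi^d$ with $d\ge3$. Bracketing $\mathcal H_1$ repeatedly with this gives infinitely many powers of $\xi$. So the vector fields $\mathcal V_1,\mathcal V_2$ generate an infinite-dimensional Lie algebra.

We now argue as in the proof of Chow's theorem. Consider the push-forwards $\Theta_*\mathcal V_l$, for $\Theta$ in the group generated by the two flows. If their span had finite dimension, it would be closed and invariant under the flows, hence under brackets with $\mathcal V_1$ and $\mathcal V_2$. This is impossible, so $N$ of them are linearly independent. Each $\partial_{s_i}\Theta_{\mathbf s}$ equals $p(\Theta_*\mathcal V_l)\circ\Theta_{\mathbf s}$, where $\Theta$ is the product of the first $i-1$ factors. For $k$ large we can choose $\mathbf s$ so that the $N$ independent fields occur in this way. Thus, for $r$ large, some $N\times N$ minor $\Delta\in\Z_p\langle z,\mathbf s\rangle$ of $\partial\mathfrak j/\partial\mathbf s$ is not identically zero.

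Call $(z,\mathbf s)$ bad if $|\Delta|_p<D^{-1/8}$. By Weierstrass preparation \cite[Section 5.2]{BGR}, after a measure-preserving change of variables $\Delta$ is a constant times a unit times a monic polynomial in one variable. So the bad set has measure $O(P^{-c})$.

Fix $z$ and the variables $s_i$ not involved in the minor. Cover $\Z_p^N$ by $O(D^{N/8})$ balls of radius less than $D^{-1/8}$. On a ball containing a point that is not bad, Taylor's formula gives $|\mathfrak j(z,\mathbf s)-\mathfrak j(z,\mathbf s')|_p\ge D^{-1/8}|\mathbf s-\mathbf s'|_p$. Each such ball thus contributes measure at most $D^{-5N/8}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:orth}}
\emph{Step 1: localization.} By \eqref{eq:HJ}, $\partial_xS_l$ is a unit and $|\partial_m\partial_xS_l|_p\asymp1$. Let $C_1$ be a large constant. Split the variables into $O(1)$ classes $x_1+p^{2C_1}x$ and $m_l+B_lm$, where $B_l$ is the power of $p$ for which $u_l=p^{-C_1}B_l\,\partial_m\partial_xS_l(x_1,m_l)$ is a unit. Put $\xi_l=\partial_xS_l(x_1,m_l)$. Up to a function of $m$, which we absorb into $c_l$, the phase is congruent to
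\[
p^{2C_1}\xi_lx+p^{3C_1}u_lxm\pmod{p^{3C_1+1}}.
\]
Shifting $x$ by $P/p^{3C_1}$ shows that two pieces are orthogonal unless $\xi_1\equiv\xi_2\pmod{p^{C_1}}$. In that case, remove the common phase $p^{2C_1}\xi_1x$ and rename $P/p^{3C_1}$ as $P$. The pieces become linear combinations of the functions
\[
f_{l,m}=\Op(\sigma_l)\,e_P\big(x(u_lm+d_l)\big),\qquad m\ll P^{1-\delta},
\]
with $\sigma_l\in\mathcal A$ and $d_l\in\Z_p$. For fixed $l$ these are orthogonal, which proves $\|f_l\|\ll1$.

For $h\in\Z$, the operator $U^l_h=\Op(\sigma_l)\Op\big(ph(\xi-d_l)/u_l\big)\Op(\sigma_l)^{-1}$ multiplies $f_{l,m}$ by $e_P(phm)$. By Lemma \ref{lem:op}, its map $\Phi^l_h$ is a translation conjugated by $\Phi_{\sigma_l}$. It is therefore the flow at time $-ph$ of the function $\mathfrak m_l(x,\xi)$ that expresses $m$ in terms of $x$ and the derivative $\xi$ of the phase of $f_{l,m}$. By \eqref{eq:HJ},
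\[
\mathfrak m_l\equiv B_l^{-1}(\lambda_l\,\mathcal H_l\circ\iota-m_l)\pmod D,\qquad\iota(x,\xi)=\big(A_0+Ax_1+Ap^{2C_1}x,\ \xi_1+p^{C_1}\xi\big).
\]
Assume from now on that $|A|_p\ge P^{-\eta}$. It follows that
\begin{equation}\label{eq:model}
\Phi^l_h\equiv\iota^{-1}\Theta^l_{a_lh}\,\iota\pmod D,\qquad\text{with }a_l\in\Z_p,\ |a_l|_p\asymp|A|_p.
\end{equation}

\emph{Step 2: long products.} Let $h$ be the difference of two independent uniform integers in $[1,D]$. It is uniform modulo $D$. The operator $\Pi_l=\E_hU^l_h$ satisfies $0\le\Pi_l\le1$, and its eigenvalue on each $f_{l,m}$ above is at least $1/2$. Hence $\langle f_1,f_2\rangle\ll\|\Pi_1\Pi_2\|$. The spectral radius of $\Pi_1\Pi_2$ is $\|\Pi_1^{1/2}\Pi_2^{1/2}\|^2\ge\|\Pi_1\Pi_2\|^2$. So it suffices to show that $\|(\Pi_1\Pi_2)^{k+1}\|$ saves a power of $P$ for one fixed $k$.

Let $\|f_0\|=1$ and $f=\Pi_1\Pi_2f_0$. We claim that
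\begin{equation}\label{eq:flat}
\|E_zf\|^2\ll P^{O(\eta)}D^{-2}\qquad\text{for all }z.
\end{equation}
By Lemma \ref{lem:op} and Cauchy--Schwarz, it suffices to prove this bound for the probability that $\Phi^1_{-h_1}(z)\equiv\Phi^2_{h_2}(z')\pmod D$, for each $z'$. The congruence determines $\mathfrak m_2(\Phi^1_{-h_1}z)$ modulo $D$, since the second flow preserves $\mathfrak m_2$. The flow of $\mathcal H_1$ fixes $\xi$ and translates $x$, while $\mathcal H_2$ is a monomial and both coordinates of $\iota(z)$ are units. So by \eqref{eq:model}, $h_1$ is determined modulo a power of $p$ that is $\gg D|A|_p$. The same then holds for $h_2$, because $\partial_\xi\mathfrak m_2$ is congruent to a constant unit modulo $p$. This proves \eqref{eq:flat}.

\emph{Step 3: cancellation.} Choose $N$ with $D^{N/3}\ge P^{C_0}$, and take $k,r,c$ from Lemma \ref{lem:rank}. By Lemma \ref{lem:op}, $(\Pi_1\Pi_2)^k=\E_{\mathbf h}\Op(\sigma_{\mathbf h})$, where $\sigma_{\mathbf h}$ has the map $\Phi_{\mathbf h}=\Phi^1_{h_1}\cdots\Phi^2_{h_{2k}}$. We verify the hypothesis of Lemma \ref{lem:stop} for small $\eta$.

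If $\sigma_{\mathbf h}$ and $\sigma_{\mathbf h'}$ agree to order $r$ at $z$, then the Taylor coefficients of $\Phi_{\mathbf h}$ and $\Phi_{\mathbf h'}$ at $z^-$ of degree less than $r$ are congruent modulo $D$. For each $\mathbf h$ the point $z^-$ is uniform. The congruences depend only on $\mathbf h$ and $\mathbf h'$ modulo $D$, so we may regard these as uniform in $\Z_p^{2k}$. Put $\mathbf s=(a_1h_1,a_2h_2,\dots,a_2h_{2k})$, and define $\mathbf s'$ likewise. By \eqref{eq:model}, the congruences imply
\[
|\mathfrak j(\iota z^-,\mathbf s)-\mathfrak j(\iota z^-,\mathbf s')|_p\ll P^{O(\eta)}D^{-1}.
\]
So both vectors lie in the same ball of radius $D^{-3/4}$.

The variables $\iota z^-$ and $\mathbf s$ have densities $O(P^{O(\eta)})$. By Lemma \ref{lem:rank}, bad pairs have probability $O(P^{-c/2})$, and for each $z^-$ the remaining $\mathbf s$ give each ball probability at most $P^{-C_0}/2$. A ball of probability greater than $P^{-C_0}$ thus receives at least half of it from bad pairs. The pairs $(\mathbf h,z^-)$ that lead to such a ball therefore have probability $O(P^{-c/2})$, as required.

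Lemmas \ref{lem:op} and \ref{lem:stop} and \eqref{eq:flat} now give
\[
\|(\Pi_1\Pi_2)^kf\|\le\E_\sigma\|\Op(\sigma;\mathfrak b_\sigma)f\|\ll P^{O(\eta)}\big(\E_{\sigma,z}|\mathfrak b_\sigma(z)|\big)^{1/2}\ll P^{O(\eta)-c'/2}.
\]
The constants $k,r,c'$ do not depend on $\eta$. Taking $\eta$ small completes the proof.\qed

\section{Cancellation in the dual moment}\label{sec:quad}
\begin{prop}\label{prop:quad}
There are $\eta>0$ and $J\ge10$ with the following property. Let $W_1,\dots,W_4$ be supported in $[1/2,2]$, with derivatives of order at most $J$ bounded by $1$. For $N_i\ge1$ put $L_i(\psi)=N_i^{-1/2}\sum_n\bar\psi(n)W_i(n/N_i)$. If $p^j\ge Q^\delta$ and $N_1N_2N_3N_4\le Q^{2-\delta}$, then
\[
\mathcal S\coloneqq\frac1{\varphi(Q)}\sums_{\psi\bmod Q}\psi(\pm1)\epsilon(\psi)^2g_j(\psi)\prod_{i=1}^4L_i(\psi)\ll Q^{-\eta}.
\]
\end{prop}

\subsection{Preliminary transformations}
Assume that $N_1\le N_2\le N_3\le N_4$. Write $L_1L_2=\sum_mc(m)\bar\psi(m)$, where $m\le4Q^{1-\delta/2}$ and $\sum_m|c(m)|^2\ll Q^\varepsilon$. We absorb all factors $\psi(\pm1)$ into the sign of $m$. Poisson summation gives
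\begin{equation}\label{eq:flip}
L_i(\psi)=\epsilon(\bar\psi)K_i^{-1/2}\sum_{k\in\Z}\psi(k)\widehat W_i(k/K_i),\qquad K_i=Q/N_i.
\end{equation}
Since $\epsilon(\psi)=0$ for imprimitive $\psi$, orthogonality gives, for $p\nmid w$,
\[
\frac{Q^{1/2}}{\varphi(Q)}\sums_\psi\epsilon(\psi)g_j(\psi)\bar\psi(w)=\mathcal K(w)\coloneqq\frac1Q\sums_{X,Y\bmod Q}e_Q\Big(f_j(X,Y)+\frac w{XY}\Big).
\]
The phase $\ell(X+Y)+w/XY$ has the critical points $X=Y=(w/\ell)^{1/3}$, with Hessian determinant $3\ell^2/X^2$. Apply Hensel's lemma and Lemma \ref{lem:sp} with $h=1$. On each class modulo a fixed power of $p$, the function $\mathcal K$ is then a combination, with bounded coefficients, of at most three functions
\begin{equation}\label{eq:theta}
e_Q(\vartheta(w)),\qquad\vartheta(w)=3(\ell^2w)^{1/3}+O_{\rm reg}(p^j).
\end{equation}
Here the cube root is a regular branch. Below we split the variables into $O(1)$ classes of units, so that we may replace $\mathcal K$ by one such function.

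\subsection{The case of two short variables}
Suppose that $N_3N_4\le Q^{1-\delta/8}$, and write $L_3L_4=\sum_kc'(k)\bar\psi(k)$. Since $\epsilon(\psi)\bar\psi(k)=Q^{-1/2}\sum_x\psi(x)e_Q(kx)$, we get
\[
\mathcal S=\frac1Q\sums_{x\bmod Q}\Big(\sum_{p\nmid k}c'(k)e_Q(kx)\Big)\Big(\sum_{p\nmid m}c(m)\mathcal K(m/x)\Big).
\]
If instead $N_3N_4\ge Q^{1+\delta/8}$, first apply \eqref{eq:flip} to $L_3$ and $L_4$. This gives the same expression with $\mathcal K(mx)$. For $J$ large we may restrict it to $|k|\le Q^{1-\delta/16}$, with error $O(Q^{-1})$. In both cases $\sum_k|c'(k)|^2\ll Q^\varepsilon$.

By \eqref{eq:theta}, the derivative $\xi=\partial_x\vartheta(mx^{\mp1})$ satisfies $x^{3\pm1}\xi^3=\mp\ell^2m+O_{\rm reg}(p^j)$. So Proposition \ref{prop:orth} applies with $P=Q$, $S_1=-kx$, $A_0=0$, $A=1$, and $\delta/20$ in place of $\delta$. It gives the required bound.

\subsection{The case of one short variable}
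Now let $Q^{-\delta/8}<N_3N_4/Q<Q^{\delta/8}$. Apply \eqref{eq:flip} to $L_4$ only. Let $k$ be the dual variable and $n$ the variable of $L_3$, and extract $d=(k,n)$. After normalization each $d\le2N_3$ has weight $1/d$, so we may fix $d$ at the cost of a logarithm. Put $K=K_4/d$ and $N=N_3/d$. Then
\[
KN\le Q,\qquad\theta\coloneqq\min(K/N,N/K)\ge Q^{-\delta/8}.
\]
Let $\omega(s,t)=\widehat W_4(s)W_3(t)$, so that $\omega$ and $\nabla\omega$ are $O((1+|s|+|t|)^{-6})$. Define
\[
u(x)=(KN)^{-1/2}\sum_{\substack{(k,n)=1,\ p\nmid kn\\k\equiv xn\ (\mathrm{mod}\ Q)}}\omega(k/K,n/N).
\]
By Cauchy--Schwarz it suffices to save a power of $Q$ in
\[
\Sigma=\frac1Q\sum_{|m|\le4Q^{1-\delta/2}}\Big|\sum_{x\bmod Q}u(x)e_Q(\vartheta(m/x))\Big|^2,
\]
where $m$ and $x$ lie in fixed classes of units modulo a large constant power of $p$.

Let $F$ be the largest power of $p$ not exceeding $Q^{\delta/4}$, and put $P=Q/F$. If $KN\le F$, then trivially $\Sigma\ll Q^{-\delta/2}KN\le Q^{-\delta/4}$. So assume $KN>F$.

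\emph{Step 1: splitting into sublattices.} By positivity we may replace $m$ by $m+3iP$ and sum over $i$ modulo $F$. This multiplies the summand by $e_F(3i\vartheta'(m/x)/x)$. By \eqref{eq:theta}, the map $x\mapsto3\vartheta'(m/x)/x$ is an isometry on our class. Hence
\begin{equation}\label{eq:vdc}
\Sigma\le\frac1P\sum_{x_0\bmod F}\sum_m\Big|\sum_{x\equiv x_0\ (\mathrm{mod}\ F)}u(x)e_Q(\vartheta(m/x))\Big|^2.
\end{equation}
The lattice $k\equiv x_0n\pmod F$ is $\gamma\Z^2$, where $\gamma=\left(\begin{smallmatrix}F&x_0\\0&1\end{smallmatrix}\right)\beta$ and $\beta\in SL_2(\Z)$. For each $x_0$, choose $\beta$ to minimize the norm of
\[
\bar\gamma=(KN/F)^{1/2}\diag(1/K,1/N)\,\gamma\in SL_2(\R).
\]
On the projective line $\mathbb P^1(\Z/P\Z)$, define
\[
u_\gamma(w)=(F/KN)^{1/2}\sum_{\mathbf w}\omega\big((F/KN)^{1/2}\,\bar\gamma\mathbf w\big),
\]
where $\mathbf w$ runs over the primitive vectors of $\Z^2$ that represent $w$. If $\beta w=y\in\Z/P\Z$, then $u_\gamma(w)=F^{1/2}u(x_0+Fy)$.

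A planar lattice of covolume $V$ has $O(1+V'/V)$ primitive vectors in a symmetric convex set of area $V'$. Since $F<KN\le Q$, it follows that $\sup|u_\gamma|\ll(F/KN)^{1/2}$ and $\sum_w|u_\gamma(w)|\ll(KN/F)^{1/2}$. The same argument applies to a difference of two weights. Therefore
\begin{equation}\label{eq:close}
\|u_\gamma\|\ll1,\qquad\|u_\gamma-u_{\gamma'}\|\ll\|\bar\gamma'\bar\gamma^{-1}-1\|.
\end{equation}
Put
\[
S_\gamma(y,m)=F^{-1}\Big(\vartheta\Big(\frac m{x_0}\Big)-\vartheta\Big(\frac m{x_0+Fy}\Big)\Big),\qquad f_\gamma(w)=P^{-1/2}\sum_mc_\gamma(m)e_P(S_\gamma(\beta w,m)),
\]
with $f_\gamma(w)=0$ when $\beta w\equiv\infty\pmod p$. By duality and \eqref{eq:vdc}, there are coefficients with $\sum_m|c_\gamma(m)|^2=1$ such that
\begin{equation}\label{eq:dual}
\langle u_\gamma,f_\gamma\rangle\ge0,\qquad\Sigma\le\frac1F\sum_{x_0}\langle u_\gamma,f_\gamma\rangle^2.
\end{equation}
By \eqref{eq:theta},
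\begin{equation}\label{eq:cube}
m=\ell^{-2}x_0^4\,(\partial_yS_\gamma)^3+O_{\rm reg}(F).
\end{equation}
Also $|m|\le P^{1-\delta/5}$. In particular $\|f_\gamma\|\ll1$, by Proposition \ref{prop:orth}.

\emph{Step 2: two sublattices of the same shape.} Let $Y=Q^{\eta_1}$ with $\eta_1>0$ small, and suppose that $\Sigma\ge Y^{-1/2}$. By \eqref{eq:dual}, there are $\gg FY^{-1/2}$ classes $x_0$ with $\langle u_\gamma,f_\gamma\rangle\gg Y^{-1/4}$.

We have $\|\bar\gamma\|\ll Y$ unless $\gamma\Z^2$ contains a nonzero vector with $|k|\le(FK/N)^{1/2}/Y$ and $|n|\le(FN/K)^{1/2}/Y$. Both bounds are less than $F$. So $k$ and $n$ are nonzero with the same valuation $i$, and the vector belongs to $p^i$ classes $x_0$. There are thus only $O(\sum_ip^i\cdot FY^{-2}p^{-2i})=O(FY^{-2})$ exceptional classes, which we discard. Now divide the range of each entry of $\bar\gamma$ into intervals of length $Y^{-2}$. We find $\gg FY^{-13}$ of our classes such that any two satisfy $\|\bar\gamma'\bar\gamma^{-1}-1\|\ll1/Y$.

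Let $R\asymp Y^{20}$ be a power of $p$. For $\eta_1$ small, $R\le F\theta$. The rows of $\gamma$ are primitive and represent the same point of $\mathbb P^1(\Z/R\Z)$. One row has length between $c(F\theta)^{1/2}/Y$ and $O(Y(F\theta)^{1/2})$, for a constant $c>0$. Given the point, there are $O(Y^2F\theta/R)$ choices for this row. The other row has length $O(Y(F/\theta)^{1/2})$, and $\det\gamma=F$ determines it up to multiples of the first. This leaves $O(Y^2/\theta)$ choices. So each point arises from $O(FY^4/R)$ of our classes, and we can select $\gamma_1,\dots,\gamma_{\lceil Y\rceil}$ among them with distinct points.

By \eqref{eq:close}, $\re\langle u_{\gamma_1},f_{\gamma_i}\rangle\gg Y^{-1/4}$ for all $i$. Hence $\|\sum_if_{\gamma_i}\|^2\gg Y^{3/2}$, while the diagonal terms contribute $O(Y)$. After renumbering,
\begin{equation}\label{eq:corr}
|\langle f_{\gamma_1},f_{\gamma_2}\rangle|\gg Y^{-1/2}.
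\end{equation}

\emph{Step 3: the contradiction.} Let $(A,A_0)$ be the bottom row of $\beta=\beta_2\beta_1^{-1}$. The matrices $\beta_i$ and $\gamma_i$ have the same bottom row, so $R\nmid A$. In the coordinate $x=\beta_1w$, the inner product \eqref{eq:corr} is a sum over those $x\in\Z/P\Z$ for which $A_0+Ax$ is a unit. The two phases are $S_{\gamma_1}(x,m)$ and $S_{\gamma_2}(\beta x,m)$.

The derivative of $x\mapsto\beta x$ is $(A_0+Ax)^{-2}$. So \eqref{eq:cube} gives \eqref{eq:HJ} for the pair $(\xi^3,x^6\xi^3)$, with $\delta/5$ in place of $\delta$. Let $\eta$ be the corresponding constant in Proposition \ref{prop:orth}. For $\eta_1$ small we have $|A|_p>1/R\ge P^{-\eta}$, and hence $\langle f_{\gamma_1},f_{\gamma_2}\rangle\ll P^{-\eta}$. This contradicts \eqref{eq:corr}. Thus $\Sigma<Q^{-\eta_1/2}$, and Proposition \ref{prop:quad} follows.\qed

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:end}
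By Proposition \ref{prop:recip}, it suffices to show that $\mathcal E_j\ll p^{-j}q^{-\eta}$ for $j\ge\delta a$. For $j>2a/5$, \eqref{eq:large} gives $\mathcal E_j\ll p^{-j}q^{-1/10+\varepsilon}$. So let $\delta a\le j\le2a/5$. Then $Q\ge q^{3/5}$ and $p^j\ge Q^\delta$.

Let $\eta_0$ and $J$ be the constants of Proposition \ref{prop:quad}, and let $V$ be a small power of $Q$. Insert the factor $e^{v^2/V^2}$ into $A_j(\psi)$. By \eqref{eq:fourth} and \eqref{eq:H}, this changes $p^j\mathcal E_j$ by $O(Q^\varepsilon V^{-1/2})$. Detect the parity of $\psi$ by $(1\pm\psi(-1))/2$, and expand each $L$-function with a smooth dyadic partition of unity $w(n/N_i)$. The terms with $N_i>Q^2$ are negligible by Poisson summation. Each of the remaining $O(\log^4Q)$ terms is an integral over $v$ of
\[
H(\sv)e^{v^2/V^2}\Big(\frac{N_1N_2N_3N_4\,p^{2j}}{Q^2}\Big)^v
\]
times a bounded constant and a sum $\mathcal S$ with weights $W_i(x)=w(x)x^{v-1/2-\alpha_i}$. The derivatives of these weights of order at most $J$ are $O((1+|v|)^J)$.

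If $N_1N_2N_3N_4\le Q^2p^{-j}$, apply Proposition \ref{prop:quad}. Otherwise move the contour to $\re v=-1/4$, which gains a factor $p^{-j/4}$. There use the bound $\mathcal S\ll Q^\varepsilon(1+|v|)^{4J}$, which follows from Mellin inversion, \eqref{eq:fourth} and Lemma \ref{lem:g}. Altogether
\[
p^j\mathcal E_j\ll Q^\varepsilon\big(V^{-1/2}+V^{4J}(Q^{-\eta_0}+Q^{-\delta/4})\big).
\]
Taking $V$ to be a sufficiently small power of $Q$ completes the proof.\qed

\end{document}
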